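\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{conjecture}{Conjecture}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\G{\mathrm{G}}
\def\N{\mathrm{N}}
\def\V{\mathrm{V}}
\def\vol{\mathrm{vol}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\begin{document}

\title[The Betke-Henk-Wills conjecture in dimension four]
{On the Betke-Henk-Wills conjecture for the lattice point enumerator: dimension four and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^n$ be a convex body, let $\lambda_1\leq\dots\leq\lambda_n$ be the successive minima of $\frac12(K-K)$, and put $q_i=\lfloor 2/\lambda_i\rfloor+1$. The Betke-Henk-Wills conjecture, a discrete form of Minkowski's second theorem, states that
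\[
\G_n(K)\leq q_1\cdots q_n .
\]
It was known for $n\leq3$. We prove it for $n=4$, without any symmetry assumption. The new ingredient is a sharp bound, valid in every dimension, for the number of residue classes that $K$ can meet.

\smallskip

For $n\geq5$ we prove the conjecture when any two of $q_3,\dots,q_{n-1}$ are equal or differ by at least $6n$. We also prove it up to the factor $\exp(4n^5/q_{n-1}^2)$ whenever $q_{n-1}\geq2n^2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\K^n$ is the class of compact convex subsets of $\R^n$ with non-empty interior, $\vol$ is the Lebesgue measure, and $\G_n(M)=|M\cap\Z^n|$ is the \emph{lattice point enumerator}. The \emph{successive minima} of $K\in\K^n$ are defined through its difference body $K-K$:
\[
\lambda_i=\lambda_i(K)=\min\Bigl\{\lambda>0:\ \dim\lin\bigl(\tfrac{\lambda}{2}(K-K)\cap\Z^n\bigr)\geq i\Bigr\},\qquad 1\leq i\leq n.
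\]
They control the volume by a classical result, for which we refer to the survey \cite{AH}.

\begin{thm}[Minkowski's second theorem]\label{t:Minkowski}
Let $K\in\K^n$. Then
\begin{equation}\label{e:Minkowski}
\vol(K)\leq\prod_{i=1}^n\frac{2}{\lambda_i}.
\end{equation}
\end{thm}

Transferring an inequality from $\vol$ to $\G_n$ usually has a price. In the discrete Brunn-Minkowski inequality of Iglesias, Yepes Nicol\'as and Zvavitch \cite{IYZ}, and in the discrete Rogers-Shephard inequalities of Alonso-Guti\'errez, Lucas and Yepes Nicol\'as \cite{ALY}, the body has to be enlarged by a cube. For \eqref{e:Minkowski} an exact analogue, with no enlargement, has been expected since 1993. Put
\[
q_i=q_i(K)=\left\lfloor\frac{2}{\lambda_i}\right\rfloor+1,\qquad\text{so that}\qquad q_1\geq\dots\geq q_n\geq1 .
\]

\begin{conjecture}[Betke, Henk and Wills \cite{BHW}; Malikiosis \cite{Ma1}]
Let $K\in\K^n$. Then
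\begin{equation}\label{e:BHW}
\G_n(K)\leq q_1\cdots q_n .
\end{equation}
\end{conjecture}

Equality holds for the boxes $[0,a_1]\times\dots\times[0,a_n]$. Betke, Henk and Wills stated \eqref{e:BHW} for origin-symmetric bodies and proved it in the plane, and Henk \cite{He} proved it for such bodies up to the factor $2^{n-1}$. Malikiosis \cite{Ma1} extended the conjecture to all convex bodies, settled it for $n\leq3$, and obtained it in general up to the factor $\frac4e\sqrt3^{\,n-1}$. He also proved it for ellipsoids \cite{Ma2}. Freyer and Lucas \cite{FL} showed that $\G_n(K)\leq\prod_i(2/\lambda_i+n)$, and Tointon \cite{To} that $\G_n(K)\leq(1+\lambda_n/2)^n\prod_i2/\lambda_i$ when $\lambda_n\leq2$. Related bounds involving the volume are studied in \cite{WX}.

For a bounded set $M\subset\R^d$ and a positive integer $r$, let
\[
\N_r(M)=\bigl|\{x+r\Z^d:\ x\in M\cap\Z^d\}\bigr|
\]
be the number of residue classes modulo $r$ met by $M$. Malikiosis \cite{Ma1} observed that \eqref{e:BHW} holds in $\R^n$ if $\N_r(L)/r^d$ is non-increasing in $r$ for all convex sets $L\subset\R^d$ with $d\leq n-1$. This monotonicity is elementary for $d=1$, and Xue proved it for $d=2$ in a recent preprint \cite[Theorem~1.1]{Xu}.

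\begin{thm}[Xue]\label{t:Xue}
Let $d\leq2$, let $L\subset\R^d$ be compact and convex, and let $r\leq s$ be positive integers. Then $\N_s(L)/s^d\leq\N_r(L)/r^d$.
\end{thm}

Through Malikiosis' criterion, Theorem~\ref{t:Xue} gives only the known case $n\leq3$. Our main result settles the next dimension.

\begin{theorem}\label{t:four}
Let $K\in\K^4$. Then $\G_4(K)\leq q_1q_2q_3q_4$.
\end{theorem}

The step that gains a dimension is the following estimate. It shows that monotonicity in rank $n-1$ is never needed.

\begin{theorem}\label{t:classes}
Let $K\in\K^n$ and let $r\geq q_n$ be an integer. Then
\begin{equation}\label{e:classes}
\N_r(K)\leq q_n\,r^{n-1}.
\end{equation}
\end{theorem}

Inequality \eqref{e:classes} is sharp, as the boxes $[0,r-1]^{n-1}\times[0,q-1]$ with $2\leq q\leq r$ show.

\smallskip

We do not prove the full conjecture for any $n\geq5$. In those dimensions we obtain two results. The first gives the exact inequality, with no condition on $q_1$, $q_2$ or $q_n$.

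\begin{theorem}\label{t:gaps}
Let $n\geq5$ and $K\in\K^n$. Assume that, for each $i\in\{3,\dots,n-2\}$, either $q_{i+1}$ divides $q_i$ or $q_i\geq q_{i+1}+6i$. Then \eqref{e:BHW} holds.
\end{theorem}

For $n=5$ this leaves only the case where $1\leq q_3-q_4\leq17$ and $q_4$ does not divide $q_3$. The second result needs no arithmetic hypothesis.

\begin{theorem}\label{t:second}
Let $n\geq5$ and let $K\in\K^n$ satisfy $q_{n-1}\geq2n^2$. Then
\begin{equation}\label{e:second}
\G_n(K)\leq\exp\left(\frac{4n^5}{q_{n-1}^2}\right)q_1\cdots q_n .
\end{equation}
\end{theorem}

The relative error in \eqref{e:second} is of second order in $1/q_{n-1}$, with a constant polynomial in $n$. No bound that is continuous in the successive minima can achieve this. Indeed, such a bound is at least $(q+1)^n$ for the cube $[0,q]^n$, whereas slightly smaller cubes have $q_1\cdots q_n=q^n$. As in \cite{ALY}, we compare lattice points with volume by adding a lattice cell to the body. We gain one order by applying this comparison to a difference of two counts.

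\smallskip

Section~\ref{s:classes} contains the proofs of Theorems~\ref{t:classes} and \ref{t:four}. In Section~\ref{s:volume} we relate $\N_r$ to the volume, prove Theorems~\ref{t:gaps} and \ref{t:second}, and recover Theorem~\ref{t:Minkowski}.

\section{Residue classes met by a convex body}\label{s:classes}

We first fix some notation. Given $K\in\K^n$, let $\|\cdot\|$ be the norm with unit ball $K-K$, so that
\begin{equation}\label{e:diameter}
\|x-y\|\leq1\qquad\text{for all }x,y\in K.
\end{equation}
Set $V_0=\{0\}$. For $i=1,\dots,n$, choose a shortest vector $a_i\in\Z^n\setminus V_{i-1}$ and put $V_i=\lin\{a_1,\dots,a_i\}$. Then $\|a_i\|=\lambda_i/2$, and since $q_i>2/\lambda_i$ we have
\begin{equation}\label{e:flag}
\|v\|\geq\|a_i\|>\frac1{q_i}\qquad\text{for all }v\in\Z^n\setminus V_{i-1}.
\end{equation}
Each $a_i$ is primitive, since otherwise a proper fraction of it would be a shorter lattice vector outside $V_{i-1}$.

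The proof of Theorem~\ref{t:classes} shows that $K$ cannot wind around a closed line of direction $a_n$ in $\Z^n/r\Z^n$. It is in the spirit of the results on non-contractible cycles of discrete tori in \cite{BKLO}, which we do not use.

\begin{proof}[Proof of Theorem~\ref{t:classes}]
Write $a=a_n$ and $q=q_n$. Since $a$ is primitive, it generates a subgroup of order $r$ of $\Z^n/r\Z^n$, and this subgroup has $r^{n-1}$ cosets. It suffices to show that each coset contains at most $q$ classes that meet $K$.

Suppose that some coset contains $p\geq q+1$ such classes. Then there are $z\in\Z^n$, integers $0\leq m_0<\dots<m_{p-1}<r$, and points $x_0,\dots,x_{p-1}\in K\cap\Z^n$ with
\[
x_j\equiv z+m_ja\pmod{r\Z^n}.
\]
Put $x_p=x_0$ and $m_p=m_0+r$, so that this congruence also holds for $j=p$. The $p$ gaps $g_j=m_{j+1}-m_j$, $0\leq j\leq p-1$, are positive integers with sum $r$. Hence
\begin{equation}\label{e:gaps}
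1\leq g_j\leq r-(p-1)\leq r-q .
\end{equation}
For each $j$ there is $y_j\in\Z^n$ such that
\begin{equation}\label{e:steps}
x_{j+1}-x_j=g_ja+ry_j .
\end{equation}

We claim that $y_j\in V_{n-1}$. Otherwise $\|y_j\|\geq\|a\|$ by \eqref{e:flag}. Then \eqref{e:diameter}, \eqref{e:gaps} and \eqref{e:flag} give
\[
1\geq\|x_{j+1}-x_j\|\geq r\|y_j\|-g_j\|a\|\geq(r-g_j)\|a\|\geq q\|a\|>1,
\]
which is impossible.

Now add the identities \eqref{e:steps} for $j=0,\dots,p-1$. The left-hand sides cancel, so $0=ra+r(y_0+\dots+y_{p-1})$. Thus $a\in V_{n-1}$, contrary to the choice of $a$.
\end{proof}

To pass from $\G_n(K)$ to residue classes we use the slicing scheme of \cite{Ma1}; see also \cite[Section~2]{Xu}. We include the details.

\begin{lemma}\label{l:slices}
Let $K\subset\R^n$ be compact and convex, let $r$ be a positive integer, and let $W$ be a $k$-dimensional subspace spanned by lattice vectors. Assume that $W$ contains every $v\in\Z^n$ with $rv\in K-K$. Then there are compact convex sets $K_1,\dots,K_m\subset\R^k$ such that
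\[
\N_t(K)=\sum_{j=1}^m\N_t(K_j)\qquad\text{for every integer }t\geq r.
\]
\end{lemma}

\begin{proof}
Pick one point $z_j\in K\cap\Z^n$ in each translate of $W$ that meets $K\cap\Z^n$, and put $K_j=(K-z_j)\cap W$. Identify $W$ with $\R^k$ so that $W\cap\Z^n$ becomes $\Z^k$.

Let $x,y\in K\cap\Z^n$ satisfy $x-y=tv$ with $v\in\Z^n$. The set $K-K$ is convex and contains $0$ and $tv$, so it contains $rv$, and therefore $v\in W$. Hence two lattice points of $K$ are congruent modulo $t\Z^n$ exactly when they lie in the same translate of $W$ and are congruent modulo $t(W\cap\Z^n)$.
\end{proof}

For positive integers $d$ and $r\leq s$, let $\gamma_d(r,s)$ be the least $\gamma\geq1$ such that
\[
\N_s(L)\leq\gamma\left(\frac sr\right)^d\N_r(L)\qquad\text{for all compact convex }L\subset\R^d.
\]
This number is finite, because $\N_s(L)\leq s^d$, and $\N_r(L)=0$ implies $\N_s(L)=0$. If $r$ divides $s$, every class modulo $r$ splits into $(s/r)^d$ classes modulo $s$. Together with Theorem~\ref{t:Xue}, this gives
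\begin{equation}\label{e:gamma_one}
\gamma_d(r,s)=1\qquad\text{if } d\leq2\ \text{ or if }r\text{ divides }s.
\end{equation}

\begin{proposition}\label{p:reduction}
Let $n\geq2$ and $K\in\K^n$. Then
\begin{equation}\label{e:reduction}
\G_n(K)\leq\left(\prod_{i=1}^{n-2}\gamma_i(q_{i+1},q_i)\right)q_1\cdots q_n .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:diameter} and \eqref{e:flag}, distinct lattice points of $K$ are incongruent modulo $q_1$. Hence $\G_n(K)=\N_{q_1}(K)$.

Let $1\leq i\leq n-2$. By \eqref{e:flag}, every $v\in\Z^n$ with $q_{i+1}v\in K-K$ lies in $V_i$. So Lemma~\ref{l:slices} applies with $W=V_i$ and $r=q_{i+1}$. Summing over the slices, we get
\[
\N_{q_i}(K)\leq\gamma_i(q_{i+1},q_i)\left(\frac{q_i}{q_{i+1}}\right)^i\N_{q_{i+1}}(K).
\]
Combining these $n-2$ inequalities yields
\[
\G_n(K)\leq\left(\prod_{i=1}^{n-2}\gamma_i(q_{i+1},q_i)\right)\frac{q_1\cdots q_{n-2}}{q_{n-1}^{\,n-2}}\,\N_{q_{n-1}}(K).
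\]
Finally, $\N_{q_{n-1}}(K)\leq q_n\,q_{n-1}^{\,n-1}$ by Theorem~\ref{t:classes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
For $n=4$ the constant in \eqref{e:reduction} is $\gamma_1(q_2,q_1)\,\gamma_2(q_3,q_2)$, which equals $1$ by \eqref{e:gamma_one}.
\end{proof}

\begin{remark}
For an interval $L\subset\R$ one has $\N_r(L)=\min\{\G_1(L),r\}$, which gives $\gamma_1=1$ directly. So Proposition~\ref{p:reduction} also yields a short proof of Malikiosis' theorem for $n=3$ that is independent of Theorem~\ref{t:Xue}. Likewise, the case $n=5$ would follow from $\gamma_3=1$, which we have not been able to decide.
\end{remark}

\section{Comparing residue classes with the volume}\label{s:volume}

In this section we estimate $\gamma_d(r,s)$ for arbitrary $d$. The key fact is that the number of classes gained by raising the modulus can only grow with the set. Its proof removes one vertex at a time, as is done for a different purpose in \cite[Lemma~3.1]{Xu}.

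\begin{lemma}\label{l:increments}
Let $K\subset L\subset\R^d$ be compact convex sets and let $r\leq s$ be positive integers. Then
\[
\N_s(K)-\N_r(K)\leq\N_s(L)-\N_r(L).
\]
\end{lemma}

\begin{proof}
Call a finite set $B\subset\Z^d$ lattice-convex if $B=\Z^d\cap\conv B$. The sets $A=K\cap\Z^d$ and $B=L\cap\Z^d$ are lattice-convex. If $A\neq B$, some vertex $x$ of $\conv B$ is not in $A$, and then $B\setminus\{x\}$ is lattice-convex and contains $A$. By induction on $|B\setminus A|$, we may assume that $A=B\setminus\{x\}$.

For $t\in\{r,s\}$, the difference $\N_t(B)-\N_t(A)$ is $0$ if $x+tv\in A$ for some $v\in\Z^d\setminus\{0\}$, and it is $1$ otherwise. If $x+sv\in A$, then $x+rv$ is a lattice point of $\conv B$ other than $x$, so $x+rv\in A$. Therefore $\N_r(B)-\N_r(A)\leq\N_s(B)-\N_s(A)$, as required.
\end{proof}

For a compact convex set $K\subset\R^d$ and a real number $r>0$, let $\V_r(K)$ be the volume of the image of $K$ in the torus $\R^d/r\Z^d$. It is invariant under translations and monotone under inclusion, and $\V_r(tK)=t^d\V_{r/t}(K)$ for $t>0$. The next facts are standard; (ii) underlies the classical proofs of Theorem~\ref{t:Minkowski}.

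\begin{lemma}\label{l:torus}
Let $K\subset\R^d$ be non-empty, compact and convex.
\begin{enumerate}
\item[(i)] If $r$ is a positive integer and $F$ is a measurable fundamental domain of $\Z^d$, then $\V_r(K)=\int_F\N_r(K+\tau)\,\mathrm{d}\tau=\int_F\N_r(K-\tau)\,\mathrm{d}\tau$.
\item[(ii)] The function $r\mapsto\V_r(K)/r^d$ is non-increasing.
\item[(iii)] If $t\geq1$, then $\V_r(tK)\leq t^d\V_r(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z$ run over representatives of $\Z^d/r\Z^d$. The sets $z-F$ tile the torus, and $\N_r(K+\tau)$ counts those $z$ with $z-\tau\in K+r\Z^d$. Integrating over $\tau\in F$ gives the first identity. The second follows by replacing $F$ with $-F$.

(ii) We may assume that $0\in K$. Then $\V_r(K)/r^d=\V_1(K/r)$, and the sets $K/r$ decrease with $r$.

(iii) Consider the Borel set
\[
K^{[r]}=\bigl\{x\in K:\ x-rv\notin K\text{ for all lexicographically positive }v\in\Z^d\bigr\}.
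\]
It contains exactly one point of each coset of $r\Z^d$ that meets $K$, so $\V_r(K)=\vol\bigl(K^{[r]}\bigr)$. By convexity, $K^{[r]}$ increases with $r$. Hence $\V_r(tK)=t^d\V_{r/t}(K)\leq t^d\V_r(K)$.
\end{proof}

In the next proof we enclose $K$ between two homothetic copies that differ from it by a lattice cell. This device also lies behind the volume estimates in \cite{FL}. The new point is its combination with Lemma~\ref{l:increments} in part (ii).

\begin{proposition}\label{p:compare}
Let $K\subset\R^d$ be compact and convex, let $s\geq r>d$ be integers, and put $\theta=(r+d)/(r-d)$.
\begin{enumerate}
\item[(i)] If $s\geq\theta r$, then $\N_s(K)\leq(s/r)^d\,\N_r(K)$.
\item[(ii)] In any case, $\N_s(K)-\N_r(K)\leq\theta^d\bigl((s/r)^d-1\bigr)\N_r(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $d$, the case $d=0$ being trivial. We may assume that $K$ is non-empty. Let $W$ be the span of all $v\in\Z^d$ with $rv\in K-K$.

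Suppose first that $k=\dim W<d$. We apply Lemma~\ref{l:slices} and use the induction hypothesis on each slice. The resulting inequalities, with $k$ in place of $d$, imply (i) and (ii), because $\theta$ and $(s/r)^d$ are non-decreasing in $d$.

Suppose now that $W=\R^d$. Then $K$ contains segments $[c_i,c_i+rv_i]$, $1\leq i\leq d$, with $v_1,\dots,v_d\in\Z^d$ linearly independent. Put
\[
c=\frac1d\sum_{i=1}^dc_i,\qquad C=\sum_{i=1}^d[0,v_i],\qquad K_0=K-c,\qquad\rho=\frac dr<1 .
\]
Averaging the $d$ segments gives $c+(r/d)C\subset K$, that is, $C\subset\rho K_0$. In particular $0\in K_0$. Since $C+\Z^d=\R^d$, the set $F=C^{[1]}\subset C$ is a measurable fundamental domain of $\Z^d$. Let $K^{\pm}=c+(1\pm\rho)K_0$. By convexity,
\[
K^-+\tau\subset K\subset K^+-\tau\qquad\text{for all }\tau\in F.
\]
We apply the monotone functionals $\N_r$, $\N_s$ and $\N_s-\N_r$ to these inclusions, the last one being monotone by Lemma~\ref{l:increments}. Integrating over $F$ and using Lemma~\ref{l:torus}(i), we obtain
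\begin{equation}\label{e:sandwich}
\V_r(K^-)\leq\N_r(K),\qquad\N_s(K)\leq\V_s(K^+)
\end{equation}
and
\begin{equation}\label{e:sandwich_diff}
\N_s(K)-\N_r(K)\leq\V_s(K^+)-\V_r(K^+).
\end{equation}

Note that $\theta=(1+\rho)/(1-\rho)$. If $s\geq\theta r$, then $(1+\rho)/s\leq(1-\rho)/r$, and \eqref{e:sandwich} gives
\[
\frac{\N_s(K)}{s^d}\leq\V_1\Bigl(\frac{1+\rho}{s}K_0\Bigr)\leq\V_1\Bigl(\frac{1-\rho}{r}K_0\Bigr)\leq\frac{\N_r(K)}{r^d}.
\]
This proves (i).

For (ii), observe that $K^+$ is a translate of $\theta K^-$. From \eqref{e:sandwich_diff} and parts (ii) and (iii) of Lemma~\ref{l:torus} we get
\[
\N_s(K)-\N_r(K)\leq\bigl((s/r)^d-1\bigr)\V_r(K^+)\leq\theta^d\bigl((s/r)^d-1\bigr)\V_r(K^-),
\]
and \eqref{e:sandwich} completes the proof.
\end{proof}

If $r\geq2d$, then $\theta r=r+2dr/(r-d)\leq r+4d$. So part (i) yields
\begin{equation}\label{e:gap4}
\gamma_d(r,s)=1\qquad\text{if }r\geq2d\ \text{ and }\ s\geq r+4d.
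\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:gaps}]
By Proposition~\ref{p:reduction} and \eqref{e:gamma_one}, it suffices to show that $\gamma_d(r,s)=1$ whenever $s\geq r+6d$. Let $p$ be the least multiple of $r$ with $p\geq2d$. Then $p\leq r+2d$, and so $s\geq p+4d$. For every compact convex $L\subset\R^d$, \eqref{e:gap4} and \eqref{e:gamma_one} give
\[
\frac{\N_s(L)}{s^d}\leq\frac{\N_p(L)}{p^d}\leq\frac{\N_r(L)}{r^d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:second}]
Fix $d\in\{3,\dots,n-2\}$ and put $r=q_{d+1}$ and $s=q_d$, so that $r\geq q_{n-1}\geq2n^2$. We claim that
\begin{equation}\label{e:gamma_bound}
\gamma_d(r,s)\leq1+\frac{16d^4}{r^2}.
\end{equation}
By \eqref{e:gap4} we may assume that $s-r<4d$. Proposition~\ref{p:compare}(ii) gives
\[
\gamma_d(r,s)\leq\Bigl(\frac rs\Bigr)^d\Bigl[1+\theta^d\bigl((s/r)^d-1\bigr)\Bigr]=1+(\theta^d-1)\bigl(1-(r/s)^d\bigr).
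\]
By Bernoulli's inequality,
\[
1-(r/s)^d\leq\frac{d(s-r)}{s}\leq\frac{4d^2}{r}.
\]
Next, $\theta^d\leq e^x$ with $x=2d^2/(r-d)$. Since $r\geq2n^2$, $n\geq5$ and $d\leq n-2$, we have $x\leq1$ and $r-d\geq9r/10$. Therefore
\[
\theta^d-1\leq(e-1)x\leq\frac{20(e-1)}{9}\cdot\frac{d^2}{r}\leq\frac{4d^2}{r},
\]
and \eqref{e:gamma_bound} follows.

By \eqref{e:gamma_one} and \eqref{e:gamma_bound}, the constant in \eqref{e:reduction} is at most
\[
\exp\left(\frac{16}{q_{n-1}^2}\sum_{d=3}^{n-2}d^4\right)\leq\exp\left(\frac{4n^5}{q_{n-1}^2}\right).\qedhere
\]
\end{proof}

\subsection{Recovering the continuous inequality}

Let $K\in\K^n$ and $t>0$. Then $\lambda_i(tK)=\lambda_i(K)/t$, and hence $q_i(tK)/t\to2/\lambda_i(K)$ as $t\to\infty$. Moreover, $\G_n(tK)/t^n\to\vol(K)$. So Theorem~\ref{t:four} (for $n=4$) and Theorem~\ref{t:second} (for $n\geq5$), applied to $tK$, give \eqref{e:Minkowski} in the limit.

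\begin{remark}
In fact, for every $K\in\K^n$ with $n\geq5$, the exact inequality \eqref{e:BHW} holds for all sufficiently large dilates $tK$. If $\lambda_i=\lambda_{i+1}$, then $q_i(tK)=q_{i+1}(tK)$. Otherwise $q_i(tK)-q_{i+1}(tK)\to\infty$. Hence Theorem~\ref{t:gaps} applies to $tK$ once $t$ is large.
\end{remark}

\end{document}
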